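\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[a4paper,total={6in,9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\p}{\partial}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Sc}{\Sigma_c}
\newcommand{\Bb}{\mathbf{b}}
\newcommand{\Be}{\mathbf{e}}
\newcommand{\Bf}{\mathbf{f}}
\newcommand{\Bh}{\mathbf{h}}
\newcommand{\Bk}{\mathbf{k}}
\newcommand{\Bn}{\mathbf{n}}
\newcommand{\Bp}{\mathbf{p}}
\newcommand{\Bu}{\mathbf{u}}
\newcommand{\Bv}{\mathbf{v}}
\newcommand{\Bw}{\mathbf{w}}
\newcommand{\Bx}{\mathbf{x}}
\newcommand{\Bz}{\mathbf{z}}
\newcommand{\Bpsi}{\boldsymbol{\psi}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
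\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Zs}{\mathscr{Z}}

\title[Identifying the core flow in geomagnetism]{On identifying the core flow and magnetized anomalies using geomagnetic monitoring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study what one passive record of the geomagnetic field reveals about the interior of the Earth. The field is induced by a steady flow in the conducting core and is perturbed by magnetized anomalies in an insulating shell. Only its time derivative is monitored, on a small surface patch and for a short time. We prove that for almost every initial field, itself unknown, this record determines the flow throughout the core, the conductivity of the core, and the shapes and permeabilities of the anomalies. The flow is an arbitrary smooth incompressible one, the anomalies need not be small, and no reference measurement is used. The core has a known analytic boundary, and its conductivity is analytic and defines a simple metric. An unknown constant conductivity in a ball or an ellipsoid is an example.
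\end{abstract}

\maketitle

\section{Introduction}

The magnetic field of the Earth is maintained by the motion of liquid iron in the core, and it is distorted by magnetized bodies on its way to the surface. A record of the field therefore carries information about both. We describe the field by the quasi-static Maxwell system, the standard model of geomagnetism \cite{BPC}.

Let $\Sc\Subset\Sigma$ be bounded domains in $\RR^3$ which represent the core and the Earth. We assume that $\p\Sc$ is real-analytic, and we write $\nu$ for its exterior unit normal. Only the core conducts. The anomalies lie in a smooth domain $U\Subset\Sigma\setminus\overline{\Sc}$ such that $W:=\RR^3\setminus\overline{U\cup\Sc}$ is connected. For instance, $U$ may fill the whole shell except for two thin boundary layers and a thin tube. The domains $\Sc$ and $U$ are known, and the permeability of free space is normalized to one. A \emph{configuration} is a time-independent triple $(\mu,\sigma,\Bv)$ with the following properties.
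\begin{enumerate}
\item[(i)] The permeability $\mu\in L^\infty(\RR^3)$ has a positive lower bound, and $\mu-1$ has compact support in $U$.
\item[(ii)] The conductivity $\sigma$ is positive and real-analytic near $\overline{\Sc}$, and the metric $g_\sigma:=\sigma|d\Bx|^2$ is simple on $\overline{\Sc}$.
\item[(iii)] The velocity $\Bv\in C^\infty(\overline{\Sc};\RR^3)$ is divergence-free and tangent to $\p\Sc$.
\end{enumerate}
A metric is simple if the boundary has positive definite second fundamental form and any two points are joined by a unique geodesic, depending smoothly on them. If $\Sc$ is a ball or an ellipsoid, then (ii) holds for every constant $\sigma$ and for its small analytic perturbations. The typical permeability is
\begin{equation}\label{eq:incl}
\mu=1+\sum_{l=1}^{l_0}(\mu^{(l)}-1)\chi(D_l).
\end{equation}
Here $\chi$ denotes the characteristic function, the $\mu^{(l)}\ne1$ are positive constants, and the $D_l\Subset U$ are Lipschitz domains with disjoint closures such that $U\setminus\bigcup_l\overline{D_l}$ is connected.

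The electric and magnetic fields satisfy, in $\RR^3\times\RR_+$,
\begin{equation}\label{eq:max}
\begin{cases}
\nabla\times\Hcal=\sigma(\mathcal E+\Bv\times\Hcal)\chi(\Sc),\\
\nabla\times\mathcal E=-\mu\p_t\Hcal,\qquad\nabla\cdot(\mu\Hcal)=0,\\
\Hcal(\cdot,0)=\Bh,
\end{cases}
\end{equation}
where $\Bh$ has finite energy. This is the kinematic dynamo model. Its solutions may grow or decay. Let $\Gamma$ be an open piece of a smooth surface outside $\overline\Sigma$, and let $I\subset\RR_+$ be an open interval. Our inverse problem is
\begin{equation}\label{eq:ip}
\p_t\Hcal\big|_{\Gamma\times I}\longrightarrow(\mu,\sigma,\Bv).
\end{equation}
The data are the secular variation of a single field. No field is applied, and $\Bh$ is unknown. We prove that \eqref{eq:ip} has a unique solution for every configuration and almost every $\Bh$, when $\mu$ is sought among the permeabilities \eqref{eq:incl} or among the Lipschitz ones. The exceptional initial fields form a meagre set, which has probability zero for Gaussian fields of any finite smoothness. The competing configuration and its initial field are not required to be generic. The precise statements are Theorems~\ref{th:anom} and~\ref{th:core}. Some initial fields must be excluded, and $\Sc$ cannot be added to the unknowns; see Remark~\ref{rem:sharp}.

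The mathematical theory of detecting anomalies by geomagnetic monitoring was initiated by Deng, Li and Liu \cite{DLL1}. For the full Maxwell system, they used the difference of the fields with and without the anomalies to recover the positions of small anomalies and the permeability of a single one. A magnetohydrodynamic model is treated in \cite{DLL2}, and varying anomalies are identified from the secular variation in \cite{DLT}. In these works the core is unknown, and it is not recovered.

Inferring the core flow from the secular variation is a classical problem, which goes back to Roberts and Scott \cite{RS}. When magnetic diffusion is neglected, Backus \cite{Ba} showed that even the flow at the top of the core is undetermined, and Voorhies and Backus \cite{VB} showed that this surface flow is generically determined if it is steady. Stefani and Gerbeth \cite{SG} asked whether one can look inside a dynamo, and studied the question for a spherically symmetric mean-field model. Uniqueness for the induction equation linearized about a known field is considered in \cite{Mo,MFYE}. For scalar evolution equations, one passive measurement determines coefficients under structural or spectral assumptions \cite{CJLTZ,Fe,FK}, and white noise sources are used in \cite{HLOS}. We are not aware of an earlier theorem which determines a three-dimensional flow from the exterior field of \eqref{eq:max}.

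The main obstacle is that the magnetic field has two polarizations at $\p\Sc$, and only one of them is seen from outside. In a ball the other one is the toroidal field. The same obstacle keeps uniqueness open in magnetic sounding of general conductivities \cite{HRT}. A competing configuration may choose its hidden field freely, and this field may be much rougher than anything in the record. We show that it can nevertheless be eliminated, to all orders in the frequency. A second difficulty is that there are uncountably many competitors. We treat them simultaneously by comparing Gaussian small-ball probabilities with metric entropy.

To speak of frequencies, we recast \eqref{eq:ip} by the classical transmutation between heat and wave equations \cite{Ka}. Write \eqref{eq:max} as $\p_t\Hcal+A\Hcal=0$, and consider
\begin{equation}\label{eq:wave}
\p_t^2\Bw+A\Bw=0,\quad\Bw(0)=\Bh,\quad\p_t\Bw(0)=0,\qquad
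R\Bh:=\nu\cdot(\Bw-\Bh)\big|_{\RR_+\times\p\Sc}.
\end{equation}
The data in \eqref{eq:ip} determine $R\Bh$. The wave $\Bw$ travels along the reflected geodesics of $g_\sigma$. On each passage through the core, the flow multiplies its amplitude by $\exp(\frac12\int\sigma\Bv\cdot d\Bx)$.

Section~\ref{sec:rep} justifies the representation \eqref{eq:wave}. In Section~\ref{sec:asym} we derive the high-frequency asymptotics of $R\Bh$ and eliminate the hidden polarization. The unique recovery results are proved in Section~\ref{sec:uniq}, and two probabilistic lemmas are proved in the appendix.

\section{Wave representation of $\Hcal$}\label{sec:rep}

\subsection{Function spaces}
We use the real Hilbert spaces
\begin{align*}
X&:=\{\Bh\in L^2(\RR^3)^3:\ \nabla\cdot(\mu\Bh)=0\text{ in }\RR^3,\ \nabla\times\Bh=0\text{ in }\RR^3\setminus\overline{\Sc}\},\\
V&:=\{\Bh\in X:\ \nabla\times\Bh\in L^2(\RR^3)^3\},
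\end{align*}
with $\|\Bh\|_X^2=\int\mu|\Bh|^2$, and we complexify them when needed. By (ii), $\overline{\Sc}$ is diffeomorphic to a ball, so its exterior is simply connected. In this exterior each $\Bh\in X$ equals $\nabla\phi$, where $\phi$ is the decaying solution of $\nabla\cdot(\mu\nabla\phi)=0$ with Neumann data $\nu\cdot\Bh\in H^{-1/2}(\p\Sc)$. Hence $\|\Bh\|_X$ is equivalent to $\|\Bh\|_{L^2(\Sc)}$, and the exterior trace of $\Bh$ is $\Bp(\nu\cdot\Bh)$. Since $\mu=1$ near $\p\Sc$, the operator $\Bp$ is a classical pseudodifferential operator of order zero on $\p\Sc$, with principal symbol
\begin{equation}\label{eq:p}
\nu-\ii\hat\xi,\qquad\hat\xi:=\xi/|\xi|.
\end{equation}
Fields in $V$ belong to $H^1$ near $\overline{\Sc}$, so their interior and exterior traces agree.

Put $\eta:=1/\sigma$, and define $A:V\to V^*$ by
\[
\langle A\Bu,\Bpsi\rangle:=\int_{\Sc}(\eta\nabla\times\Bu-\Bv\times\Bu)\cdot\nabla\times\Bpsi\,d\Bx.
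\]
Every $\Bpsi\in C_c^\infty(\Sc)^3$ differs from an element of $V$ by a gradient, and gradients are orthogonal to $X$. It follows that $V$ is dense in $X$, and that $A$ acts in $\Sc$ as $-\Lcal$, where
\begin{equation}\label{eq:L}
\Lcal\Bw:=\eta\Delta\Bw-\nabla\eta\times(\nabla\times\Bw)-(\Bv\cdot\nabla)\Bw+(\Bw\cdot\nabla)\Bv.
\end{equation}
The form of $A$ satisfies G\aa rding's inequality. Thus $-A$ generates an analytic semigroup on $X$, and $\Hcal(t)=e^{-tA}\Bh$ is the weak solution of \eqref{eq:max}. We write $A_0$ for the nonnegative self-adjoint operator obtained when $\Bv=0$.

\subsection{Representation and estimates}

\begin{lem}\label{le:rep}
For $\Bh\in X$, problem \eqref{eq:wave} has a unique mild solution $\Bw\in C(\RR;X)$. With $Y:=\nu\cdot\Bw|_{\RR\times\p\Sc}$, it satisfies
\begin{equation}\label{eq:bvp}
\p_t^2\Bw=\Lcal\Bw,\quad\nabla\cdot\Bw=0\ \text{ in }\RR\times\Sc,\qquad\Bw=\Bp Y\ \text{ on }\RR\times\p\Sc.
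\end{equation}
There are $C,\kappa_0>0$ such that $\|\Bw(t)\|_X\le Ce^{\kappa_0|t|}\|\Bh\|_X$, and $B_\kappa:=(\kappa^2+A)^{-1}$ satisfies
\begin{equation}\label{eq:res}
\|\kappa B_\kappa\|_{X\to X}+\|B_\kappa\|_{V^*\to X}+\|B_\kappa\|_{X\to V}\le C/\Re\kappa,\qquad\Re\kappa\ge2\kappa_0.
\end{equation}
For large real $\kappa$,
\begin{equation}\label{eq:lap}
\int_0^\infty e^{-\kappa t}R\Bh(t)\,dt=\kappa\int_0^\infty e^{-\kappa^2t}\,\nu\cdot(\Hcal(t)-\Bh)\,dt.
\end{equation}
Finally, let $R,R'$ belong to $(\mu,\sigma,\Bv)$ and $(\mu,\sigma',\Bv')$, where $M^{-1}\le\sigma,\sigma'\le M$ and $|\Bv|,|\Bv'|\le M$. Then, with $Q_M:=(0,M)\times\p\Sc$,
\begin{equation}\label{eq:lip}
\|R-R'\|_{X\to H^{-3}(Q_M)}\le C_M\big(\|\sigma-\sigma'\|_\infty+\|\Bv-\Bv'\|_\infty\big).
\end{equation}
\end{lem}

\begin{proof}
The wave equation for $A_0+1$ generates a bounded group on $X\times V^*$, and $A-A_0-1$ is bounded from $X$ to $V^*$. Hence \eqref{eq:wave} generates a group of norm at most $Ce^{\kappa_0|t|}$, where we may take $\kappa_0\ge1$. Its generator has domain $V\times X$. Smooth time averages of $\Bw$ therefore lie in $V$, which gives \eqref{eq:bvp}.

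The Laplace transform of this group has the entries $\kappa B_\kappa:X\to X$, $B_\kappa:V^*\to X$ and $-AB_\kappa:X\to V^*$. Together with G\aa rding's inequality, this gives \eqref{eq:res}. Both sides of \eqref{eq:lap} equal $\nu\cdot(\kappa B_\kappa\Bh-\Bh/\kappa)$.

The constants above are uniform under the bounds by $M$. Let $\epsilon$ be the sum of norms in \eqref{eq:lip}. The Laplace transform of $\Bw-\Bw'$ is $\kappa B_\kappa(A'-A)B'_\kappa\Bh$, and its norm in $X$ is at most $C\epsilon|\kappa|\|\Bh\|_X$ on $\Re\kappa=2\kappa_0$. By Plancherel's theorem, $e^{-2\kappa_0t}(\Bw-\Bw')$, extended by zero to $t<0$, has norm at most $C\epsilon\|\Bh\|_X$ in $H^{-2}(\RR;X)$. Taking normal traces proves \eqref{eq:lip}.
\end{proof}

\section{High-frequency asymptotics of $\Bw$}\label{sec:asym}

In this section we show that the records of one core obey a linear relation which the records of a different core violate. All pseudodifferential and Fourier integral operators are classical. We write $f\equiv f'$ if $f-f'$ is microlocally smooth at the covector under consideration.

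\subsection{Broken rays}
Let $\Zs$ be the set of $\zeta=(t,\Bx,\xi)$ with $t\in\RR$, $(\Bx,\xi)\in T^*\p\Sc$ and $|\xi|^2<\sigma(\Bx)$. We identify $\zeta$ with the covector $-dt+\xi$ on $\RR\times\p\Sc$. The arriving and departing covectors over $\zeta$ are
\[
\Bk_\pm=\xi\pm\sqrt{\sigma-|\xi|^2}\,\nu.
\]
The unit-speed geodesic of $g_\sigma$ which leaves $\Bx$ at time $t$ with covector $\Bk_-$ is called the \emph{chord} of $\zeta$. It meets the boundary again transversally, at a point $\beta\zeta\in\Zs$. The map $\beta$ is a real-analytic diffeomorphism of $\Zs$ which commutes with time translations. The induced map of $(\Bx,\xi)$ preserves the finite Liouville measure. By strict convexity, $\beta$ extends continuously as the identity to $|\xi|^2=\sigma$.

We call $\zeta$ \emph{oblique} if $\xi\neq0$. Its angle of incidence $\alpha\in(0,\pi/2)$ is then given by $\sin\alpha=|\xi|/\sqrt\sigma$. We call a point with $t>0$ \emph{regular} if its whole orbit is oblique and its broken ray, followed backwards, reaches time zero inside $\Sc$ after finitely many reflections. By Poincar\'e recurrence, almost every backward ray has infinite length. Hence almost every point with $t>0$ is regular.

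\begin{lem}\label{le:rigid}
Let $(\Zs_1,\beta_1)$ and $(\Zs_2,\beta_2)$ belong to conductivities $\sigma_1\ne\sigma_2$. For every $n\ge1$, the set $\{\zeta\in\Zs_1\cap\Zs_2:\beta_2\zeta=\beta_1^n\zeta\}$ has measure zero.
\end{lem}

\begin{proof}
Otherwise $\beta_2=\beta_1^n$ on the connected set $\Zs_1\cap\Zs_2$, by analyticity. Suppose that $\sigma_1(\Bx)\ne\sigma_2(\Bx)$ at a boundary point, and let $|\xi|^2$ increase to the smaller value. Then the time advance of exactly one of $\beta_2$ and $\beta_1^n$ tends to zero, which is impossible. Thus $\Zs_1=\Zs_2$.

Suppose that $n\ge2$. Following Birkhoff, we fix $\Bx_0=\Bx_n\in\p\Sc$ and maximize the $g_{\sigma_1}$-perimeter of a geodesic polygon $\Bx_0,\Bx_1,\dots,\Bx_n$ with vertices on $\p\Sc$. A chord meets $\p\Sc$ only at its ends, so the triangle inequality is strict for three distinct boundary points. Hence consecutive vertices of a maximizer are distinct. By the first variation formula, the maximizer is a broken ray. Since $\beta_2=\beta_1^n$, some chord of $g_{\sigma_2}$ then begins and ends at $\Bx_0$. This contradicts simplicity.

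Therefore $n=1$, and the two metrics have the same distances between boundary points. Conformal simple metrics with this property coincide \cite{MR,Cr}, contrary to $\sigma_1\neq\sigma_2$.
\end{proof}

\subsection{Observed and hidden amplitudes}
The system $\p_t^2-\Lcal$ has scalar principal part. We use the following standard facts on transversal reflection; see \cite{Ta} and \cite[\S24.2 and Ch.~25]{Ho}.

Microlocally at $\zeta\in\Zs$, a solution splits uniquely, modulo smooth terms, into an arriving and a departing part, $\Bw\equiv K_+\Bf_++K_-\Bf_-$. Here $K_\pm\Bf$ is the geometric optics solution with boundary value $\Bf$ which is carried by the rays near $\Bk_\pm$. The value $\Bf_+$ at $\beta\zeta$ is $\Fcal\Bf_-$, where $\Fcal$ is an elliptic Fourier integral operator of order zero associated with $\beta$. An operator of the same kind takes the Cauchy data at $t=0$ to the first arriving value. These operators act on formal oscillatory series by solving the eikonal and transport equations.

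Let $F$ be the counterpart of $\Fcal$ for the scalar operator $\p_t^2-\eta\Delta$. Along a chord we have $\dot\Bx=\eta\Bk$ and $\dot\Bk=-\frac12|\Bk|^2\nabla\eta$. By \eqref{eq:L}, the principal symbol of $F^{-1}\Fcal$ is the solution operator of
\begin{equation}\label{eq:transport}
\dot\Bb=\tfrac12(\Bv\cdot\Bk)\Bb+\tfrac12\nabla\eta\times(\Bk\times\Bb).
\end{equation}
This equation gives $\frac d{dt}(\Bk\cdot\Bb)=\frac12((\Bv-\nabla\eta)\cdot\Bk)\,\Bk\cdot\Bb$. For real $\Bb\perp\Bk$ it also gives $\frac d{dt}|\Bb|^2=((\Bv-\nabla\eta)\cdot\Bk)|\Bb|^2$. Hence it maps the oriented planes $\Bk^\perp$ conformally onto one another.

At an oblique point put
\[
\Be_\pm:=\sin\alpha\,\nu\mp\cos\alpha\,\hat\xi,\qquad\Bn:=\nu\times\hat\xi.
\]
Then $(\Be_\pm,\Bn)$ is an orthonormal basis of $\Bk_\pm^\perp$, and $\Be_\pm\times\Bn=-\Bk_\pm/|\Bk_\pm|$. If both ends of a chord are oblique, the transport along it has in these bases the matrix
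\begin{equation}\label{eq:rho}
\rho\begin{pmatrix}c&-s\\ s&c\end{pmatrix},\qquad c^2+s^2=1,\qquad
\rho=\rho_\sigma\exp\Big(\frac12\int\sigma\Bv\cdot d\Bx\Big).
\end{equation}
The integral is taken over the chord, and $c$, $s$ and $\rho_\sigma>0$ do not depend on $\Bv$. The functions $c,s$ are real-analytic. Their domain is connected, since its complement in $\Zs$ has codimension two. Moreover, $c\to1$ as the chord shrinks to a point. Thus $c\neq0$ on a dense open set, and either $s$ vanishes identically, or $s\ne0$ on a dense open set.

Let $\zeta_j:=\beta^j\zeta_0$ be oblique for $j=0,1,\dots$. A subscript $j$ on $\alpha,\rho,c,s$ means the value at $\zeta_j$. We pull back the observed and the hidden amplitude from $\zeta_j$ to $\zeta_0$:
\[
y_j:=F^{-j}\big[(\sin2\alpha)^{-1}Y\big],\qquad m_j:=F^{-j}[\Bn\cdot\Bf_-].
\]
Here and below, a symbol placed before a distribution stands for a pseudodifferential operator with that principal symbol. The operator may differ from one occurrence to another, but it never depends on $\Bh$.

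\begin{lem}\label{le:rec}
There are pseudodifferential operators $S_j$ of order zero, with principal symbols $s_j$, such that for every $\Bh\in X$ we have, at $\zeta_0$,
\begin{align}
\Xi_j:=c_je^{-\ii\alpha_j}y_j-\rho_j^{-1}e^{\ii\alpha_{j+1}}y_{j+1}&\equiv S_jm_j,\label{eq:rec1}\\
m_{j+1}+\rho_js_je^{-\ii\alpha_j}y_j+\rho_jc_jm_j&\equiv0.\label{eq:rec2}
\end{align}
Suppose that $\zeta_0$ is regular and that its ray is at $(\Bx_0,\Bk_0)$ at time zero. Then $(y_0,m_0)$ is obtained from $\Bh$ near $(\Bx_0,\Bk_0)$ by a Fourier integral operator of order zero, associated with a canonical graph, whose principal symbol maps the complex plane $\Bk_0^\perp$ onto $\CC^2$.
\end{lem}

\begin{proof}
The divergence $q$ of any solution of $\p_t^2\Bw=\Lcal\Bw$ solves the scalar wave equation $\p_t^2q=\nabla\cdot(\eta\nabla q-q\Bv)$. For our solution $q=0$, so its arriving and departing parts are both smooth. Put $\Theta_\pm\Bf:=(\nabla\cdot K_\pm\Bf)|_{\RR\times\p\Sc}$. These are pseudodifferential operators with principal symbols $\ii\Bk_\pm\cdot$. At oblique points, $\Bp$ is microlocally a pseudodifferential operator on $\RR\times\p\Sc$ \cite[Theorem 18.1.35]{Ho}. Hence \eqref{eq:bvp} gives
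\begin{equation}\label{eq:bc}
\Theta_+\Bf_+\equiv0,\qquad\Theta_-\Bf_-\equiv0,\qquad\Bf_++\Bf_-\equiv\Bp Y.
\end{equation}
Put $m:=\Bn\cdot\Bf_-$. Since $\Bk_+,\Bk_-,\Bn$ are linearly independent, the system
\begin{equation}\label{eq:ell}
\Theta_-\Bf_-\equiv0,\qquad\Theta_+\Bf_-\equiv\Theta_+\Bp Y,\qquad\Bn\cdot\Bf_-=m
\end{equation}
is elliptic. It expresses $\Bf_\pm$ through $(Y,m)$ modulo smooth terms. By \eqref{eq:p}, the principal symbols are given by
\begin{equation}\label{eq:fpm}
\Bf_\pm=\frac{e^{\pm\ii\alpha}}{\sin2\alpha}\,Y\Be_\pm\mp m\,\Bn.
\end{equation}
Conversely, $\Theta_-\Bp$ has the nonzero principal symbol $-\ii|\Bk_-|e^{\ii\alpha}$, and \eqref{eq:bc} yields
\begin{equation}\label{eq:Ym}
Y\equiv(\Theta_-\Bp)^{-1}\Theta_-\Bf_+,\qquad m\equiv\Bn\cdot(\Bp Y-\Bf_+).
\end{equation}
We solve \eqref{eq:ell} at $\zeta_j$, apply $\Fcal$, and use \eqref{eq:Ym} at $\zeta_{j+1}$. By Egorov's theorem, this expresses $(y_{j+1},m_{j+1})$ through $(y_j,m_j)$ by a matrix of pseudodifferential operators. Its principal symbol is read off from \eqref{eq:rho} and \eqref{eq:fpm}, which gives \eqref{eq:rec1} and \eqref{eq:rec2}.

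To leading order, the half of $\Bw$ with negative time frequency has the initial value $\Bh/2$. The transport \eqref{eq:transport} and the reflection \eqref{eq:fpm} are isomorphisms of the planes $\Bk^\perp$. This proves the last assertion.
\end{proof}

For a ball of constant conductivity, $s$ vanishes identically. The hidden amplitude can then still enter \eqref{eq:rec1}, through the lower-order terms of $S_j$. The next lemma controls these terms.

\begin{lem}\label{le:real}
For $\zeta_j$ in a dense open subset of $\Zs$, invariant under time translations, $S_j$ is either microlocally smoothing, or elliptic of some order $-r\le0$ with leading symbol in $\ii^r\RR$.
\end{lem}

\begin{proof}
We may take $j=0$, and we may choose all operators to commute with time translations. On any open set, either all homogeneous terms of the symbol vanish, or there is a first one which does not vanish identically. This gives the alternative, and it remains to find the argument of the leading symbol.

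Let $\Mcal m$ be the solution of \eqref{eq:ell} with $Y=0$. By \eqref{eq:Ym}, the operator $S_0$ equals
\begin{equation}\label{eq:S}
F^{-1}(\ii|D_t|)^{-1}\Theta_-\Fcal\Mcal
\end{equation}
up to an elliptic left factor of order zero with real principal symbol. Extend the chord slightly backwards, to a point $\Bx_*$ in a simple extension of $(\overline{\Sc},g_\sigma)$. The phase $\varphi:=\operatorname{dist}(\Bx_*,\cdot)-t$ is smooth along the chord, and its boundary differentials at the two ends are $\zeta_0$ and $\zeta_1$.

Call a formal series $e^{\ii\lambda\varphi}\sum_n(\ii\lambda)^{-n}\Bb_n$ \emph{real} if all $\Bb_n$ are real. The transport equations for the $\Bb_n$ have real coefficients. Therefore $\Theta_\pm$, $\Fcal$ and $F$ map real series to real series. The series $\Mcal e^{\ii\lambda\varphi}$ has leading coefficient $\Bn$ and is annihilated by $\Theta_\pm$. Taking the real parts of its coefficients gives a real series $\Bf$ with the same two properties. By ellipticity of \eqref{eq:ell}, $\Bf=\Mcal m$ for some $m=e^{\ii\lambda\varphi}(1+O(\lambda^{-1}))$. Since $\Theta_-\Fcal\Bf$ is real, the first nonzero term of \eqref{eq:S} applied to $m$ is a real multiple of $(\ii\lambda)^{-r}e^{\ii\lambda\varphi}$. This proves the lemma.
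\end{proof}

\subsection{Elimination of the hidden amplitude}
By a \emph{graph operator} we mean a Fourier integral operator of order zero with compactly supported kernel, associated with a canonical graph. Such operators are bounded on every Sobolev space.

\begin{thm}\label{th:sep}
Let $R_1,R_2$ belong to configurations $(\mu,\sigma_1,\Bv_1)\ne(\mu,\sigma_2,\Bv_2)$. There are a finite sum $P$ of graph operators on $\RR_+\times\p\Sc$, a point $(\Bx_0,\Bk_0)\in T^*\Sc\setminus0$, and $\Bb_0\in\CC^3$ with $\Bk_0\cdot\Bb_0=0$, such that
\begin{equation}\label{eq:sep}
PR_2\Bh\in C^\infty,\qquad PR_1\Bh-(\Gcal+\Gcal')(\Bh|_{\Sc})\in C^\infty\qquad\text{for all }\Bh\in X.
\end{equation}
Here $\Gcal$ is a graph operator whose principal symbol at $(\Bx_0,\Bk_0)$ does not annihilate $\Bb_0$, and $\Gcal'$ is a finite sum of graph operators which are smoothing near $(\Bx_0,\Bk_0)$.
\end{thm}

\begin{proof}
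We have $R\Bh\equiv Y$ on $\Zs$, since the difference is independent of $t$. In each case below we derive a relation among the $y_j$ for the second configuration. The operator $P$ is its left-hand side, normalized to order zero and cut off microlocally near $\zeta_0$. This gives the first assertion. We choose the points $\zeta_j$ involved to be regular for the first configuration. Lemma~\ref{le:rec} then shows that $PR_1$ is a sum of graph operators modulo smooth terms, and it gives their principal symbols.

We begin with a relation between three consecutive reflections. Choose $\zeta_0$ so that $c_0c_1\neq0$ and Lemma~\ref{le:real} applies to $S_0$ and $S_1$. If one of these operators is smoothing, we use $\Xi_0\equiv0$ or $\Xi_1\equiv0$ accordingly. Otherwise \eqref{eq:rec1} and \eqref{eq:rec2} give
\begin{equation}\label{eq:three}
S_1^{-1}\Xi_1+\rho_0s_0e^{-\ii\alpha_0}y_0+\rho_0c_0S_0^{-1}\Xi_0\equiv0.
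\end{equation}
The coefficient of $y_1$ here is
\[
\gamma=c_1e^{-\ii\alpha_1}S_1^{-1}-c_0e^{\ii\alpha_1}S_0^{-1}.
\]
If $S_0$ and $S_1$ have different orders, one of the two terms dominates. If the orders agree, the ratio of their leading symbols is real, whereas $e^{2\ii\alpha_1}$ is not. Thus in every case the coefficient of $y_1$ is elliptic, and of the highest order which occurs in the relation.

\smallskip
\emph{Case 1: $\sigma_1\ne\sigma_2$.} A longest chord of $g_{\sigma_2}$ has $\xi=0$ at both ends. For $\zeta_0$ near it, the points $\zeta_j=\beta_2^j\zeta_0$, $j=0,1,2$, therefore lie in $\Zs_1\cap\Zs_2$. We choose $\zeta_0$ there so that the relation just constructed holds and the three points are regular for $\sigma_1$. By Lemma~\ref{le:rigid}, we can also arrange that the $\beta_1$-orbit of $\zeta_1$ contains neither $\zeta_0$ nor $\zeta_2$. Let $(\Bx_0,\Bk_0)$ be the initial point of the $g_{\sigma_1}$-ray through $\zeta_1$. The term containing $y_1$ gives $\Gcal$, and $\Bb_0$ exists by Lemma~\ref{le:rec}. The other terms come from rays with different initial points, and they give $\Gcal'$.

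\smallskip
From now on let $\sigma_1=\sigma_2=\sigma$. The configurations then share $\beta,F,\alpha,c,s$. All $\zeta_j$ lie on one ray, so we can take $\Gcal'=0$. We distinguish the two factors in \eqref{eq:rho} by writing $\rho^{(1)}$ and $\rho^{(2)}$.

On a simple manifold, a smooth one-form which integrates to zero over all chords is the differential of a function vanishing on the boundary \cite{AR}. So if $\rho^{(1)}=\rho^{(2)}$ everywhere, then $\sigma(\Bv_1-\Bv_2)=\nabla f$ with $f|_{\p\Sc}=0$, and
\[
\int_{\Sc}\sigma|\Bv_1-\Bv_2|^2=\int_{\Sc}\nabla f\cdot(\Bv_1-\Bv_2)=0.
\]
This is excluded. Hence $\vartheta:=1-\rho^{(1)}/\rho^{(2)}$ is nonzero on a nonempty open set $O\subset\Zs$, invariant under time translations.

By Lemma~\ref{le:rec}, we can prescribe the principal amplitudes $(y_0,m_0)\in\CC^2$ of the first configuration by the choice of $\Bb_0$. The later amplitudes obey \eqref{eq:rec1} and \eqref{eq:rec2}, read as identities between numbers, with $\rho=\rho^{(1)}$ and $S_j=s_j$. We must choose them so as to violate a relation of the second configuration.

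\smallskip
\emph{Case 2: $s$ does not vanish identically.} Choose a regular $\zeta_0$ with $\zeta_1\in O$ and $c_0c_1s_0s_1\neq0$. The principal part of \eqref{eq:three} is
\[
\frac{\rho_0e^{-\ii\alpha_0}}{s_0}\,y_0+\gamma y_1-\frac{e^{\ii\alpha_2}}{\rho_1s_1}\,y_2,
\]
where the symbol $\gamma\ne0$ does not depend on the flow. Take $(y_0,m_0)=(0,1)$, so that $y_1\neq0$. The expression vanishes for $\rho=\rho^{(1)}$. For $\rho=\rho^{(2)}$ it therefore equals $\vartheta(\zeta_1)\gamma y_1\ne0$.

\smallskip
\emph{Case 3: $s$ vanishes identically.} Then $c=1$. Take $y_0=e^{\ii\alpha_0}$. The amplitudes of the first configuration satisfy
\[
e^{-\ii\alpha_j}y_j=\rho_0^{(1)}\cdots\rho_{j-1}^{(1)}e^{-2\ii(\alpha_1+\dots+\alpha_j)}.
\]
On these amplitudes, the expression $\Xi_j$ of the second configuration takes the value $\vartheta(\zeta_j)e^{-\ii\alpha_j}y_j$. We shrink $O$ so that, for the second configuration, the same alternative of Lemma~\ref{le:real}, with the same order, holds throughout $O$. If $S_0$ is smoothing there, then $\Xi_0\equiv0$ at a regular $\zeta_0\in O$ is the required relation.

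Otherwise $S_0$ is elliptic of order $-r\le-1$ on $O$. By Poincar\'e recurrence, the open set $O\cap\beta^{-J}O$ is nonempty for some $J\ge1$. The function $\alpha_1+\dots+\alpha_J$ is analytic on a connected dense open subset of $\Zs$. It is less than $J\pi/2$, and it tends to $J\pi/2$ as $|\xi|^2\to\sigma$. Hence it is not constant, and we can choose a regular $\zeta_0\in O\cap\beta^{-J}O$ with
\begin{equation}\label{eq:phase}
e^{-2\ii(\alpha_1+\dots+\alpha_J)}\notin\RR.
\end{equation}
We iterate \eqref{eq:rec2}, and use \eqref{eq:rec1} for $j=0$ and $j=J$. This gives
\[
S_J^{-1}\Xi_J-(-1)^J\rho_0^{(2)}\cdots\rho_{J-1}^{(2)}S_0^{-1}\Xi_0+\sum_{j<J}E_jy_j\equiv0,
\]
where the $E_j$ have order at most zero. The first two terms have order $r\geq1$. By Lemma~\ref{le:real}, their leading symbol on the amplitudes of the first configuration is
\[
\ii^{-r}\big(a\,e^{-2\ii(\alpha_1+\dots+\alpha_J)}+a'\big),\qquad a,a'\in\RR,\quad a\ne0.
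\]
By \eqref{eq:phase} this is nonzero, which finishes the proof.
\end{proof}

\section{Unique recovery results for the anomalies and the core}\label{sec:uniq}

We fix the true configuration $(\mu_1,\sigma_1,\Bv_1)$, with energy space $X$ and operator $R_1$. Let $\Hcal_1$ be its solution of \eqref{eq:max} with initial field $\Bh_1\in X$. Let $\Hcal_2$ be the solution for an arbitrary configuration $(\mu_2,\sigma_2,\Bv_2)$ and an arbitrary initial field $\Bh_2$ in its own energy space. The two records agree if
\begin{equation}\label{eq:data}
\p_t\Hcal_1=\p_t\Hcal_2\quad\text{on }\Gamma\times I.
\end{equation}

Let $\mathscr D$ be the space of divergence-free fields in $C_c^\infty(\Sc)^3$. We say that a Gaussian random element $G$ of $X$, with any mean, has \emph{finite order} if its Cameron--Martin space contains $\mathscr D$ and, for some integer $\ell\geq0$,
\begin{equation}\label{eq:CM}
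\|\Bu\|_{\rm CM}\le C\|\Bu\|_{H^\ell(\Sc)},\qquad\Bu\in\mathscr D.
\end{equation}
For example, let $(\lambda_n,\Bu_n)$ be the normalized eigenpairs of $A_0$, that is, the free decay modes. Since $V$ embeds in $H^1(\Sc)^3$, the min-max principle gives $1+\lambda_n\ge C^{-1}n^{2/3}$. If the $g_n$ are independent standard normal variables, then
\begin{equation}\label{eq:G}
G=\Bh_*+\epsilon\sum_n(1+\lambda_n)^{-b}g_n\Bu_n
\end{equation}
has finite order for every $\Bh_*\in X$, $\epsilon>0$ and $b>3/4$. Indeed, $A_0$ acts on $\mathscr D$ as a second-order differential operator and maps $\mathscr D$ into itself. Thus $G$ may be an arbitrarily small perturbation, of any finite smoothness, of any given field.

Fix $G$ of finite order. We call a subset of $X$ \emph{negligible} if it is covered by countably many closed sets which $G$ hits with probability zero. We call a continuous function $\delta:X\to[0,\infty)$ \emph{thin} if there is an integer $K\geq1$ such that
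\begin{equation}\label{eq:thin}
\PP\big(\delta(G)\le N^{-K}\big)\le2^{-N}\qquad\text{for all large integers }N.
\end{equation}
The next two lemmas are proved in Appendix~\ref{app}.

\begin{lem}\label{le:ball}
Let $T$ be a bounded complex-linear map from the complexification of $X$ to a normed space. Suppose that $\|\Bu\|_{H^\ell}\le L\|T\Bu\|$ on an $N$-dimensional complex subspace of the complexification of $\mathscr D$. Then $\PP(\|TG\|\le\epsilon)\le(CL\epsilon)^N$ for all $\epsilon>0$, where $C$ depends only on $G$.
\end{lem}

\begin{lem}\label{le:union}
Let $\mathscr A$ be any set of smooth, possibly vector-valued, functions on $\overline{\Sc}$ or on $\p\Sc$. Let $\delta_a$, $a\in\mathscr A$, be thin functions such that
\[
|\delta_a(\Bh)-\delta_{a'}(\Bh)|\le C(1+\|\Bh\|_X)\|a-a'\|_{C^1}.
\]
Then $\bigcup_{a\in\mathscr A}\{\delta_a=0\}$ is negligible.
\end{lem}

Lemma~\ref{le:union} does not require \eqref{eq:thin} to be uniform in $a$. For this reason we need no uniformity in Theorem~\ref{th:sep}.

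\subsection{Uniqueness in recovering the anomalies}
We first show that the secular variation of almost every field contains all spatial patterns.

\begin{lem}\label{le:span}
For $\Bh$ outside a negligible set, the only real $q\in C^\infty(\p\Sc)$ with $\langle R_1\Bh(t),q\rangle=0$ for all $t>0$ are the constants.
\end{lem}

\begin{proof}
Put $\delta_q(\Bh):=\sup_{t>0}e^{-\kappa_0t}|\langle R_1\Bh(t),q\rangle|$. By Lemmas~\ref{le:rep} and~\ref{le:union}, it suffices to show that $\delta_q$ is thin when $q$ is not constant. For $\Re\kappa\ge2\kappa_0$ define
\[
\tau_\kappa(\Bh):=\kappa\int_0^\infty e^{-\kappa t}\langle R_1\Bh(t),q\rangle\,dt,\qquad\text{so that}\quad|\tau_\kappa(\Bh)|\le|\kappa|\delta_q(\Bh).
\]
Let $d$ be the $g_{\sigma_1}$-distance to $\p\Sc$. In an interior collar it is smooth and satisfies $\eta|\nabla d|^2=1$. Extend $q$ smoothly, with support in this collar.

Let $\Bu\in\mathscr D$ and $\Bz:=B_\kappa\Bu$. Then $\tau_\kappa(\Bu)=\kappa^2\int_{\Sc}\Bz\cdot\nabla q$. We test $(\kappa^2-\Lcal)\Bz=\Bu$ with the field $\Bpsi:=(1-e^{-\kappa d})\nabla q$, which vanishes on $\p\Sc$:
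\[
\int_{\Sc}\Bu\cdot\Bpsi=\int_{\Sc}\Bz\cdot(\kappa^2-\Lcal^T)\Bpsi+\int_{\p\Sc}\eta\,\Bz\cdot\p_\nu\Bpsi.
\]
Here $\Lcal^T$ is the formal transpose, and $(\kappa^2-\Lcal^T)\Bpsi=\kappa^2\nabla q+O(|\kappa|)$ uniformly. On the boundary, $\p_\nu\Bpsi$ is $\kappa$ times a fixed smooth field, and $\|\Bz\|_{H^{-1/2}(\p\Sc)}\le C\|\Bz\|_X$. Since $\int\Bu\cdot\nabla q=0$, estimate \eqref{eq:res} gives
\begin{equation}\label{eq:tau}
\tau_\kappa(\Bu)=-\int_{\Sc}e^{-\kappa d}\,\Bu\cdot\nabla q+O\big(\|\Bu\|_X/\Re\kappa\big).
\end{equation}

Put $\mathbf t:=\nabla d\times\nabla q$ and $\omega(r):=\int_{\{d=r\}}|\mathbf t|^2|\nabla d|^{-1}dS$. The function $\omega$ is smooth and positive for small $r\geq0$, because $q$ is not constant on $\p\Sc$. For $\Bu=\nabla\times(\Phi(d)\mathbf t)$, integration by parts and the coarea formula turn the main term of \eqref{eq:tau} into $\kappa\int\Phi(r)e^{-\kappa r}\omega(r)\,dr$.

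Fix $\theta\in C_c^\infty(0,3)$ with $\sum_{n\in\mathbb Z}\theta(\cdot+n)=1$. For large $N$ and $a\in\CC^N$ take
\[
\lambda:=N^4,\qquad\kappa_j:=\lambda(1+2\pi\ii j),\qquad
\Phi(r):=\frac{e^{\lambda r}\theta(\lambda r)}{\omega(r)}\sum_{j=1}^Na_je^{2\pi\ii j\lambda r}.
\]
Then $\|\Bu\|_X\le CN\lambda^{1/2}|a|$ and $\|\Bu\|_{H^\ell}\le CN^{5\ell+5}|a|$. By \eqref{eq:tau},
\[
\tau_{\kappa_j}(\Bu)=(1+2\pi\ii j)a_j+O(N^{-1}|a|),\qquad1\le j\le N.
\]
So $T:=(\tau_{\kappa_j})_{j=1}^N$ satisfies $|T\Bu|\ge|a|$ on this $N$-dimensional space. Moreover, $|T\Bh|\le CN^6\delta_q(\Bh)$ for all $\Bh$. Lemma~\ref{le:ball} now gives \eqref{eq:thin} with $K=5\ell+12$.
\end{proof}

Let $\Lambda_\mu$ denote the Dirichlet-to-Neumann map of $\nabla\cdot(\mu\nabla\phi)=0$ in $U$.

\begin{thm}\label{th:anom}
For $\Bh_1$ outside a negligible set, \eqref{eq:data} implies $\Lambda_{\mu_1}=\Lambda_{\mu_2}$. If $\mu_1$ and $\mu_2$ are both of the form \eqref{eq:incl}, or both Lipschitz, then $\mu_1=\mu_2$. In the first case the number, the shapes and the permeabilities of the anomalies are thus determined.
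\end{thm}

\begin{proof}
Outside the core, write $\Hcal_j(t)-\Bh_j=\nabla\phi_j(t)$ with decaying potentials, $j=1,2$. For $t\in I$, the function $\p_t(\phi_1-\phi_2)$ is harmonic in $W$, and its gradient vanishes on $\Gamma$. By unique continuation it vanishes in $W$. Analyticity in $t>0$ and continuity at $t=0$ then give
\begin{equation}\label{eq:W}
\phi_1(t)=\phi_2(t)\quad\text{in }W,\qquad t\ge0.
\end{equation}
In particular, $(\Lambda_{\mu_1}-\Lambda_{\mu_2})(\phi_1(t)|_{\p U})=0$.

Let $f\in H^{1/2}(\p U)$ be real, and put $\varrho:=(\Lambda_{\mu_1}-\Lambda_{\mu_2})f$. Both maps are symmetric, so $\langle\varrho,\phi_1(t)\rangle=0$. By the Lax--Milgram theorem, there is a decaying potential $q$ of finite energy on $\RR^3\setminus\overline{\Sc}$ such that
\[
\int_{\RR^3\setminus\overline{\Sc}}\mu_1\nabla q\cdot\nabla\phi=\langle\varrho,\phi|_{\p U}\rangle
\]
for all such potentials $\phi$. It is harmonic in $W$ and smooth up to $\p\Sc$, where $\p_\nu q=0$. Taking $\phi=\phi_1(t)$ and integrating by parts, we find $\langle\nu\cdot(\Hcal_1(t)-\Bh_1),q\rangle=0$ on $\p\Sc$. By \eqref{eq:lap}, $\langle R_1\Bh_1(t),q\rangle=0$ for all $t>0$.

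If $\Bh_1$ lies outside the negligible set of Lemma~\ref{le:span}, then $q$ is constant on $\p\Sc$. Unique continuation and decay give $q=0$ in $W$. The Dirichlet problem in $U$ then gives $q=0$ in $U$. Hence $\varrho=0$, and so $\Lambda_{\mu_1}=\Lambda_{\mu_2}$. This map determines coefficients of the form \eqref{eq:incl} by Isakov's theorem \cite{Is}. It determines Lipschitz coefficients by the theorem of Caro and Rogers \cite{CR}, which extends \cite{SU}.
\end{proof}

\subsection{Uniqueness in recovering the core}
The following theorem is our main result.

\begin{thm}\label{th:core}
For every configuration $(\mu_1,\sigma_1,\Bv_1)$ there is a meagre set $\mathscr N\subset X$, of probability zero for every Gaussian field of finite order, with the following property. Let $\Bh_1\in X\setminus\mathscr N$. If \eqref{eq:data} holds for any configuration $(\mu_2,\sigma_2,\Bv_2)$, any initial field $\Bh_2$ of finite energy, and any $\Gamma$ and $I$, then
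\[
\Bv_1=\Bv_2\quad\text{and}\quad\sigma_1=\sigma_2\quad\text{in }\Sc,
\]
and the conclusions of Theorem~\ref{th:anom} hold.
\end{thm}

\begin{proof}
Let $\mathscr N$ be the set of $\Bh_1$ for which the assertion fails. It suffices to show that $\mathscr N$ is negligible for each $G$ of finite order. Indeed, the field \eqref{eq:G} has full support, so its closed null sets are nowhere dense.

By Theorem~\ref{th:anom}, we may assume that $\Lambda_{\mu_1}=\Lambda_{\mu_2}$. Given a field in the second energy space, replace its potential in $U$ by the solution for $\mu_1$ with the same boundary values. This defines a unitary map onto $X$. It changes nothing outside $U$, and so it preserves the form of $A$. We may therefore assume that $\mu_2=\mu_1$. By \eqref{eq:W} and \eqref{eq:lap},
\begin{equation}\label{eq:R}
R_1\Bh_1=R_2\Bh_2.
\end{equation}

For each pair $(\sigma_2,\Bv_2)\ne(\sigma_1,\Bv_1)$, fix an operator $P$ from Theorem~\ref{th:sep}. For an integer $M$, let $\mathscr A_M$ consist of the pairs such that $M^{-1}\le\sigma_2\le M$, $|\Bv_2|\le M$, and the kernel of $P$ is supported in $Q_M\times Q_M$. For such a pair put
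\[
\delta(\Bh):=\inf_{\|\Bh'\|_X\le M}\|R_1\Bh-R_2\Bh'\|_{H^{-3}(Q_M)}.
\]
By \eqref{eq:lip}, $\delta$ depends in a Lipschitz way on the pair. If \eqref{eq:R} holds for two different cores, then $\delta(\Bh_1)=0$ for some $M$ and some pair in $\mathscr A_M$. By Lemma~\ref{le:union}, it remains to prove that each $\delta$ is thin.

Take $\Bx_0,\Bk_0,\Bb_0,\Gcal,\Gcal'$ from Theorem~\ref{th:sep}, and choose $\Bb_1\in\CC^3$ with $\Bk_0\times\Bb_1=\Bb_0$. The scalar operator $\psi\mapsto\Gcal\,\nabla\times(\psi\Bb_1)$ is elliptic of order one at $(\Bx_0,\Bk_0)$. Let $\theta\in C_c^\infty(\Sc)$ have small support and equal one near $\Bx_0$. Replace $\Bk_0$ by a large multiple, so that $\theta=1$ on a cube with an edge of length $2\pi/|\Bk_0|$ parallel to $\Bk_0$. For $a\in\CC^N$ put
\[
\psi:=\theta(\Bx)\sum_{j=1}^Na_je^{\ii(N+j)\Bk_0\cdot\Bx},\qquad\Bu:=\nabla\times(\psi\Bb_1).
\]
Then $\|\psi\|_{L^2}$ is comparable to $|a|$. Up to $O(N^{-\infty})|a|$, the function $\psi$ is microlocalized in a small conic neighbourhood of $(\Bx_0,\Bk_0)$, at frequencies comparable to $N$. For large $N$ we therefore have
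\[
\|\Bu\|_{H^\ell}\le CN^{\ell+1}|a|,\qquad\|\Gcal\Bu\|_{L^2}\ge C^{-1}N|a|,\qquad\|\Gcal\Bu\|_{H^{\pm1}}\le CN^{1\pm1}|a|,
\]
and $\|\Gcal'\Bu\|_{L^2}=O(N^{-\infty})|a|$.

Let $\Pi_N$ be the spectral projection of $(1-\Delta_{\RR\times\p\Sc})^{1/2}$ onto $[N/C_0,C_0N]$. If $C_0$ is large, the last two inequalities show that $\|\Pi_N\Gcal\Bu\|_{L^2}\ge\frac12\|\Gcal\Bu\|_{L^2}$. By the closed graph theorem, both operators in \eqref{eq:sep} are bounded from $X$ into every Sobolev space. Hence $T:=\Pi_NPR_1$ satisfies $\|T\Bu\|_{L^2}\ge C^{-1}N|a|$ for large $N$. Thus
\[
\|\Bu\|_{H^\ell}\le CN^\ell\|T\Bu\|_{L^2}
\]
on an $N$-dimensional complex space of fields $\Bu$.

On the other hand, let $\delta(\Bh)\le N^{-\ell-4}$. Then $PR_1\Bh$ is the sum of a term $PR_2\Bh'$, which is bounded in $H^{\ell+1}$, and a term of norm $O(N^{-\ell-4})$ in $H^{-3}$. Therefore $\|T\Bh\|_{L^2}\le CN^{-\ell-1}$. Lemma~\ref{le:ball} yields
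\[
\PP\big(\delta(G)\le N^{-\ell-4}\big)\le(C/N)^N.
\]
So $\delta$ is thin, and the theorem follows.
\end{proof}

\begin{rem}\label{rem:sharp}
Let $\Sc$ be the unit ball, with $\mu=1$ and constant $\sigma$. Suppose that $\Bh$ is axisymmetric and that $\Bv$ is an axisymmetric azimuthal flow about the same axis. The flow then acts only on the azimuthal part of the field, which vanishes outside the core. All such flows give the same record, so $\mathscr N$ is not empty.

Next let $\Bv=0$. A slightly larger ball of radius $a$ and conductivity $\sigma/a^2$ has the same decay rates. If $\Bu$ is a poloidal decay mode of spherical harmonic degree $n$, then $a^{-n-2}\Bu(\Bx/a)$ is a mode of the larger ball with the same field in $|\Bx|>a$. Hence the larger core reproduces every record, with an initial field of finite energy. This is why $\p\Sc$ is assumed to be known. For the Earth it is known from seismology.
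\end{rem}

\section{Concluding remark}

We have shown that one generic record of the secular variation determines the magnetized anomalies, the conductivity of the core and the whole three-dimensional core flow. No smallness or symmetry is required of the flow, and the electric field is never measured. The result concerns exact data, and it gives no stability estimate. The proof uses that the flow is steady, that the shell and the anomalies are insulating, and that both fields solve \eqref{eq:max} from the same initial time. Analyticity of $\sigma$ and $\p\Sc$ is used only in Section~\ref{sec:asym}, to rule out identities for the broken rays on sets of positive measure. It would be interesting to treat smooth conductivities, a conducting shell, and flows on which the field reacts through the Lorentz force.

\appendix
\section{Proofs of Lemmas \ref{le:ball} and \ref{le:union}}\label{app}

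\begin{proof}[Proof of Lemma~\ref{le:ball}]
Let $E$ be the given subspace, equipped with the Cameron--Martin norm, so that $E\cong\RR^{2N}$. Let $G'$ be an independent copy of $G$. Then
\[
\PP(\|TG\|\le\epsilon)^2\le\PP\big(\|T(G+\ii G')\|\le2\epsilon\big).
\]
We can write $G+\ii G'=G_E+G''$, where $G_E$ is a standard Gaussian vector in $E$ and $G''$ is independent of $G_E$. Condition on $G''$. By \eqref{eq:CM} and the hypothesis, the values of $G_E$ for which the last event occurs form a set of diameter at most $CL\epsilon$. The standard Gaussian measure of a ball of radius $r$ in $\RR^{2N}$ is at most $r^{2N}$. Taking square roots proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:union}]
For positive integers $K$ and $n$, let $\mathscr A_{K,n}$ be the set of $a\in\mathscr A$ such that $\|a\|_{C^{6K+1}}\le n$ and $\delta_a$ satisfies \eqref{eq:thin} for all $N\ge n$. The sets
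\[
Z_{K,n}:=\{\Bh:\ \|\Bh\|_X\le n,\ \delta_a(\Bh)=0\text{ for some }a\in\mathscr A_{K,n}\}
\]
cover the union in the lemma.

In dimension at most three, a bounded subset of $C^{6K+1}$ has an $\epsilon$-net in $C^1$ with at most $\exp(C\epsilon^{-1/(2K)})$ elements \cite{KT}. The net can be chosen inside the subset. We apply this to $\mathscr A_{K,n}$, with $\epsilon$ a small multiple of $N^{-K}$. By the Lipschitz hypothesis, $Z_{K,n}$ is covered by the closed sets $\{\delta_a\le N^{-K}\}$, where $a$ runs over the net. Hence
\[
\PP\big(G\in\overline{Z_{K,n}}\big)\le e^{C\sqrt N}\,2^{-N},\qquad N\geq n.
\]
Letting $N\to\infty$ shows that this probability is zero.
\end{proof}

\end{document}
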